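\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}

\title[Bogomolov--Gieseker equality without semistability]
{Log smooth pairs in the equality case of \\ the Bogomolov--Gieseker inequality \\ without semistability}
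\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Bogomolov--Gieseker inequality, corrected by the Harder--Narasimhan slopes, holds for every vector bundle. We describe the log smooth pairs $(X,D)$ for which it is an equality for the logarithmic tangent bundle or one of its extension sheaves, assuming neither semistability nor nefness of $-(K_X+D)$. When $-(K_X+D)$ is nef, we characterize equality in a sharp lower bound for the second Chern class, and we classify the pairs for which this class vanishes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n\ge 2$ with an ample divisor $H$. Fix a nef $\Q$-divisor $A$ with $A^2H^{n-2}>0$, for instance $A=H$, and consider the slope $\mu_A(G)=c_1(G)AH^{n-2}/\rk G$. A vector bundle $E$ of rank $r$ has a Harder--Narasimhan filtration $0=E_0\subset\dots\subset E_l=E$, with quotients of ranks $r_i$ and slopes $\mu_1>\dots>\mu_l$. The general form of the Bogomolov--Gieseker inequality is
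\begin{equation}\label{BG}
\Bigl(c_2(E)-\frac{r-1}{2r}c_1(E)^2\Bigr)H^{n-2}\ \ge\ -\frac{1}{2A^2H^{n-2}}\sum_{i=1}^l r_i\bigl(\mu_i-\mu_A(E)\bigr)^2
\end{equation}
(cf.\ \cite{Miy87}, \cite{Lan04}). The right-hand side is zero exactly when $E$ is semistable.

For a semistable tangent sheaf or canonical extension sheaf, the equality case was settled in \cite{JR13}, \cite{GKP21} and \cite{GKP22}. For a log smooth pair $(X,D)$ there are two theorems. Here $\cE_L$ denotes the extension of $T_X(-\log D)$ by $\mO_X$ whose class is $c_1(L)$. For $L=-(K_X+D)$ it is called the \emph{canonical extension sheaf}.

\begin{thm}[{\cite[Theorems 1.4 and 1.5]{Iwa21}}]\label{iwai}
Let $E$ be $\cE_L$ or $T_X(-\log D)$. Suppose that $-(K_X+D)$ is nef, that $E$ is $H$-semistable, and that \eqref{BG} is an equality for $A=H$. If $(X,D)$ is not a toric fiber bundle over a finite \'etale quotient of an Abelian variety, then $(X,D)\cong(\mP^n,0)$ in the first case, while in the second case $X$ is rationally connected and $E$ is a sum of copies of one line bundle.
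\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{Dru21}}]\label{druel}
Suppose that $E=T_X(-\log D)$ is $H$-semistable and that \eqref{BG} is an equality for $A=H$. Then there are a log smooth pair $(X_0,D_0)$, a blow-up $b:\widetilde X\to X_0$ of finitely many points of $X_0\setminus D_0$, and a finite cover $\gamma:\widetilde X\to X$, \'etale over $X\setminus D$, with
\begin{equation}\label{cover}
\gamma^{-1}(D)=b^{-1}(D_0)\sqcup\Exc(b).
\end{equation}
Either $T_{X_0}(-\log D_0)$ is numerically flat, or $X_0=\mP^n$ and $D_0$ is a hyperplane.
\end{thm}

Our purpose is to remove both the semistability and the nefness hypothesis from Theorem \ref{iwai}. The statements need the following terminology.

\begin{defn}
Let $(X,D)$ be a log smooth pair.
\begin{enumerate}
\item A \emph{flat extension} of $T_X(-\log D)$ is a vector bundle $E$ with an exact sequence
$$0\to N\to E\to T_X(-\log D)\to 0,$$
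where $N$ is numerically flat or zero. Examples are $T_X(-\log D)$ and all $\cE_L$.
\item The pair is \emph{toric of defect $k\ge0$} if $X$ is a toric variety with toric boundary $D+\Theta_1+\dots+\Theta_k$, where the $\Theta_j$ are linearly equivalent prime divisors.
\item The pair is a \emph{toric bundle of defect $k$} if $-(K_X+D)$ is nef and $(X,D)$ is an analytically locally trivial bundle over a finite \'etale quotient of an Abelian variety, with fiber toric of defect $k$. The base or the fiber may be a point.
\item The \emph{model pairs} of dimension $d$ are $(\mP^d,0)$, $(\mP^d,\text{a hyperplane})$ and, for $d\ge2$ and $m\ge1$, the bundle $\mP(\mO\oplus\mO(m))\to\mP^{d-1}$ with its two standard disjoint sections.
\end{enumerate}
\end{defn}

The toric fiber bundles of Theorem \ref{iwai} are those of defect $0$. Our main result is the following.

\begin{thm}\label{main}
Let $(X,D)$ be a log smooth pair of dimension $n\ge2$, and let $E$ be a flat extension of $T_X(-\log D)$. If \eqref{BG} is an equality, then $l\le2$ and one of the following holds.
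\begin{enumerate}
\item $(X,D)$ is a toric bundle of some defect $k$.
\item $N=0$, and there are $b$ and $\gamma$ as in Theorem \ref{druel} which satisfy \eqref{cover} for a pair $(X_0,D_0)$ as in $(1)$.
\item $l=2$, and there is a morphism $f:X\to C$ onto a smooth curve whose general fiber is a model pair. The subbundle $E_1$ is the preimage of the sheaf of $f$-vertical logarithmic vector fields.
\end{enumerate}
If $-(K_X+D)$ is nef, then $(1)$ holds. If in addition $l=1$, then either $k=0$ or $(X,D)$ is a model pair, and this model pair is $(\mP^n,0)$ when $N\neq0$.
\end{thm}

The last sentence contains Theorem \ref{iwai}. For the polarization used in Theorems \ref{iwai} and \ref{druel}, the unstable cases can be listed completely.

\begin{thm}\label{ample}
Let $(X,D)$ be log smooth of dimension $n\ge2$, and let $A=H$. Then \eqref{BG} is an equality for some flat extension which is not semistable if and only if one of the following holds.
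\begin{enumerate}
\item $X=\mP^n$, and $D$ is a union of at most $n$ hyperplanes.
\item There are a morphism $f:X\to C$ onto a smooth curve and a reduced divisor $\Delta$ on $C$ with $\deg(K_C+\Delta)>0$ such that $H$ is numerically a positive multiple of
$$-(K_X+D)+(s+1)f^*(K_C+\Delta),$$
where $f$, $D$ and $s$ are as in one of these cases:
\begin{enumerate}
\item $X=\mP(V)$ with $V$ semistable, $D=f^*\Delta$, and $s=n$;
\item $X=\mP(V)$ and $D=f^*\Delta+\mP(V')$ for a semistable subbundle $V'\subset V$ of corank one, and $s=n-1$;
\item $n=2$, $f$ is a conic bundle smooth over $C\setminus\Delta$, $D=f^*\Delta$, and $s=1$.
\end{enumerate}
\end{enumerate}
\end{thm}

When $-(K_X+D)$ is nef, it is the natural polarization, and it gives a numerical characterization of toric bundles of arbitrary defect.

\begin{thm}\label{nef}
Let $(X,D)$ be log smooth of dimension $n\ge2$, with $P=-(K_X+D)$ nef. For a flat extension $E$, let $\mu_P^{\max}(E)$ be the maximum of $c_1(G)PH^{n-2}/\rk G$ over the nonzero subsheaves $G\subset E$. Then
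\begin{equation}\label{sharp}
2c_2\bigl(T_X(-\log D)\bigr)H^{n-2}\ \ge\ P^2H^{n-2}-\mu_P^{\max}(E)\ \ge\ 0,
\end{equation}
and the following are equivalent.
\begin{enumerate}
\item The first inequality is an equality for some flat extension.
\item It is an equality for the canonical extension sheaf.
\item $(X,D)$ is a toric bundle of some defect $k$.
\end{enumerate}
\end{thm}

\begin{cor}[Vanishing of the second Chern class]\label{c2}
In the setting of Theorem \ref{nef}, we have $c_2(T_X(-\log D))H^{n-2}=0$ if and only if $(X,D)$ is a toric bundle of defect $k$, where either $k\le1$, or $k=2$ and $P^2H^{n-2}=0$.
\end{cor}

The case $P\equiv0$ of this corollary is \cite[Corollary 1.6]{Iwa21}, which also follows from \cite{DLB22}. The case $D=0$ is due to Cao and Ou (\cite{Cao13}, \cite[Theorem 1.8]{Ou23}), and was extended to klt varieties in \cite{IMM24}. Section \ref{examples} contains examples of every positive defect for which no flat extension is semistable.

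Several ideas in the proofs come from earlier work. The inequalities \eqref{BG} and \eqref{sharp} follow from Miyaoka's method \cite{Miy87} and, for \eqref{sharp}, Ou's generic nefness theorem; what is new is the description of the equality cases. Our analysis of the Harder--Narasimhan filtration is modeled on \cite{Ou23} and \cite{IMM24}. We recognize toric varieties through the generalized Euler sequence, as Jaczewski and K\k{e}dzierski--Wi\'sniewski do \cite{KW15}. Our sequence is not known to split, and we split it using derivations of negative degree, in the spirit of Wahl \cite{Wah83}. The contractions in Proposition \ref{mmp} are those of \cite{Dru21}. The Higgs bundle in Lemma \ref{higgs} goes back to Simpson \cite{Sim88}; see also \cite{Den20} and \cite{IMM24}.

\begin{rem}
When $l=1$, $N=0$ and $-(K_X+D)$ is not nef, Theorem \ref{main} is Theorem \ref{druel}, which we quote and do not reprove. In case (3) of Theorem \ref{main}, we determine the special fibers of $f$ only for $A=H$.
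\end{rem}

\section{Preliminaries}

A \emph{log smooth pair} $(X,D)$ consists of a smooth complex projective variety and a reduced simple normal crossing divisor, possibly zero. We write
$$T=T_X(-\log D),\qquad P=-(K_X+D).$$
The \emph{strata} are $X$ and the irreducible components of intersections of components of $D$. A stratum $S$ has an induced boundary $D_S$, and $T|_S\to T_S(-\log D_S)$ is surjective with trivial kernel. Thus a flat extension of $T$ restricts to a flat extension of $T_S(-\log D_S)$.

We use freely the cone, contraction, basepoint-free and Kawamata--Viehweg vanishing theorems \cite{KM98}. Klt log Fano varieties are rationally connected \cite{Zha06}. A smooth rationally connected variety is simply connected and has $H^i(\mO)=0$ for $i>0$. A morphism between trivial bundles on a projective variety has trivial kernel and cokernel.

We write $\mP(V)$ for the bundle of lines in $V$. For $f:X=\mP(V)\to C$ and a subbundle $V'\subset V$ of corank one, the Euler sequence gives
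\begin{equation}\label{scroll}
f_*\bigl(T_{X/C}(-1)\bigr)=V,\qquad T_{X/C}(-\log\mP(V'))\cong f^*V'\otimes\mO(1).
\end{equation}
If a bundle $G$ is $\mO(1)^{\oplus\rk V}$ on every fiber and surjects onto $T_{X/C}$, the first formula shows that $G\cong f^*V\otimes\mO(1)$.

For $n\ge2$, put $\langle\xi,\eta\rangle=\xi\eta H^{n-2}$ and $q(\xi)=\langle\xi,\xi\rangle$ on $N^1(X)_\Q$. The Hodge index theorem gives two statements.
\begin{itemize}
\item If $q(A)>0$, then $q(\xi)\le\langle\xi,A\rangle^2/q(A)$, with equality exactly for $\xi\in\Q A$.
\item If $M\neq0$ and $q(M)=\langle\xi,M\rangle=0$, then $q(\xi)\le0$, with equality exactly for $\xi\in\Q M$.
\end{itemize}
For a torsion-free sheaf $G$ of rank $r$, set
$$\beta(G)=\frac{c_1(G)}{r}\in N^1(X)_\Q,\qquad \delta(G)=\Bigl(c_2(G)-\frac{r-1}{2r}c_1(G)^2\Bigr)H^{n-2}.$$
If $G$ is filtered with torsion-free quotients $G_i$ of ranks $r_i$, and $\beta_i=\beta(G_i)$, then additivity of the Chern character gives
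\begin{equation}\label{add}
\delta(G)=\sum\delta(G_i)-\frac12\sum r_i\,q\bigl(\beta_i-\beta(G)\bigr).
\end{equation}

\begin{defn}
A vector bundle $G$ is \emph{numerically projectively flat} if the $\Q$-twisted bundle $G\langle-\beta(G)\rangle$ is nef, or equivalently if the pull-back of $G$ to every smooth projective curve is semistable. It is \emph{numerically flat} if moreover $\beta(G)=0$.
\end{defn}

These properties are preserved by duals, tensor products and pull-backs, and they imply $\mu_A$-semistability for every nef $A$. We collect the other results that we use.

\begin{thm}\label{known}
Let $(X,D)$ be log smooth, with $n\ge2$ wherever $\delta$ or $\mu_A$ occurs.
\begin{enumerate}
\item \cite[Corollary 4.7]{Miy87}, \cite[Theorem 3.2]{Lan04}. If $A\not\equiv0$ is nef and $G$ is torsion-free and $\mu_A$-semistable, then $\delta(G)\ge0$.
\item \cite[Theorem IV.4.1]{Nak04}, \cite[Theorem 1.7]{LOY20}. A reflexive sheaf $G$ is a numerically projectively flat bundle if and only if it is $\mu_H$-semistable and $\delta(G)=0$. Such a bundle is filtered by subbundles with projectively Hermitian flat quotients having the same $\beta$, and $\mP(G)$ is given by a representation of $\pi_1(X)$. In particular, on a rationally connected variety it is a sum of copies of one line bundle, and it is trivial if it is numerically flat.
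\item \cite[Theorem 1.6]{Ou23}. If $P$ and $A$ are nef, then every nonzero torsion-free quotient of $T$ has $\mu_A\ge0$. Hence the same holds for flat extensions.
\item \cite[Proposition 3.1]{Dru21}, \cite[Section 3]{Iwa21}. If $T$ is nef, there is a smooth morphism $f:X\to Y$ with rationally connected fibers onto a finite \'etale quotient of an Abelian variety, and $D$ has relative simple normal crossings.
\item \cite[Corollary 1.7]{DLB22}, \cite{Win04}. If $T$ is numerically flat, then $(X,D)$ is a toric bundle of defect $0$.
\item \cite[Theorem 1.1]{CP19}. A foliation with positive minimal slope for some movable curve class is induced by a dominant rational map.
\item \cite[Theorems 6.5 and 9.4]{Moc06}. A $\mu_H$-stable logarithmic Higgs bundle $(\mathcal V,\theta)$ on $(X,D)$ has $\delta(\mathcal V)\ge0$. If $c_1(\mathcal V)=0$ and $\delta(\mathcal V)=0$, it has a pluriharmonic metric over $X\setminus D$ adapted to the trivial parabolic structure, unique up to a constant. Local sections of $\mathcal V$ then have norm $O(|z|^{-\varepsilon})$ for all $\varepsilon>0$, where $z$ is a local equation of $D$.
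\end{enumerate}
\end{thm}

\begin{lem}\label{pieces}
Let $A$ be nef with $q(A)>0$, and let $G_i=E_i/E_{i-1}$ be the Harder--Narasimhan quotients of a vector bundle $E$ for $\mu_A$. If all $\delta(G_i)$ vanish, then all $G_i$ are numerically projectively flat vector bundles.
\end{lem}

\begin{proof}
We first show that $G=G_i$ is $\mu_H$-semistable. Suppose not. For a nonzero saturated $G'\subsetneq G$, put $\xi=\beta(G')-\beta(G)$. The numbers $\langle\xi,A\rangle\le0$ and $\langle\xi,H\rangle$ have bounded denominators, and the latter are bounded above. So, among the $G'$ with $\langle\xi,H\rangle>0$, the ratio $-\langle\xi,A\rangle/\langle\xi,H\rangle$ attains a minimum $t\ge0$. For a minimizing $G'$, the sheaves $G$, $G'$ and $G/G'$ are $\mu_{A+tH}$-semistable with the same slope. Then $q(\xi)<0$, and \eqref{add} gives $\delta(G)>0$, a contradiction.

Next, $\delta(G_i)-\delta(G_i^{**})$ is the $H$-degree of the codimension two cycle of $G_i^{**}/G_i$. By Theorem \ref{known} (1) and (2), $G_i^{**}$ is a numerically projectively flat bundle and agrees with $G_i$ outside codimension three. If $E_{i-1}$ is locally free, then $E/E_{i-1}$ has projective dimension at most one and is locally free outside codimension three, so it is reflexive. Its saturated subsheaf $G_i$ is then reflexive, and hence $G_i$ and $E_i$ are locally free. Induction on $i$ finishes the proof.
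\end{proof}

An \emph{$A$-filtration} of $E$ is a filtration by subbundles whose quotients $G_i$ are numerically projectively flat and satisfy $\beta_i-\beta_{i+1}\in\Q_{>0}A$. For nef $A$, the twisted bundle $E\langle-\beta_l\rangle$ is then nef.

\begin{prop}\label{equality}
Inequality \eqref{BG} holds. It is an equality if and only if $E$ has an $A$-filtration, which is then the Harder--Narasimhan filtration.
\end{prop}

\begin{proof}
Apply \eqref{add} to the Harder--Narasimhan filtration, and use $\delta(G_i)\ge0$ and the Hodge index theorem. This gives \eqref{BG}, with equality exactly when $\delta(G_i)=0$ and $\beta_i-\beta(E)\in\Q A$ for all $i$. Now apply Lemma \ref{pieces}. Conversely, an $A$-filtration has semistable quotients of decreasing slopes which satisfy these two conditions.
\end{proof}

We introduce a condition on a flat extension $E$ of $T$, in any dimension $n\ge1$.
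\begin{enumerate}
\item[$(*)$] $P$ is nef, $P\not\equiv0$, and $E$ has a filtration by subbundles $E_i$ with numerically projectively flat quotients such that $\beta_i=\lambda_iP$ and $\lambda_1>\dots>\lambda_l\ge0$.
\end{enumerate}
Under $(*)$, both $E$ and $T$ are nef.

\begin{prop}\label{nefineq}
Let $n\ge2$, let $P$ be nef, and let $E$ be a flat extension of $T$. Then \eqref{sharp} holds. If its first inequality is an equality, then $E$ is numerically flat or satisfies $(*)$.
\end{prop}

\begin{proof}
The bundles $E$ and $T$ have numerically the same Chern classes. By Theorem \ref{known} (3), all Harder--Narasimhan slopes below are nonnegative.

Suppose that $q(P)>0$. For $A=P$ we have $\sum r_i\mu_i=q(P)$, so \eqref{BG} gives
$$2c_2(E)H^{n-2}\ \ge\ q(P)-\frac{\sum r_i\mu_i^2}{q(P)}\ \ge\ q(P)-\mu_1\ \ge\ 0.$$
In the equality case, Proposition \ref{equality} gives $(*)$.

If $q(P)=0$, then $\mu_P^{\max}(E)=0$ and $\delta(E)=c_2(E)H^{n-2}$. If $P\equiv0$, then $E$ is $\mu_H$-semistable, and Theorem \ref{known} (1) and (2) apply. Otherwise, take the Harder--Narasimhan filtration for $A=P+\varepsilon H$, with $\varepsilon>0$ small and rational. The integer $\langle c_1(E_i),P\rangle$ is at most $0$ and at least $-\varepsilon\langle c_1(E_i),H\rangle$. Degrees of subsheaves of $E$ are bounded above, so this integer is $0$ for small $\varepsilon$. Thus $\langle\beta_i,P\rangle=0$ and $q(\beta_i)\le0$. By \eqref{add},
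$$\delta(E)=\sum\delta(G_i)-\frac12\sum r_i\,q(\beta_i)\ge0.$$
Equality forces $\delta(G_i)=0$ and $\beta_i\in\Q P$, and Lemma \ref{pieces} gives $(*)$.
\end{proof}

\section{Proofs}

\subsection{Pairs satisfying $(*)$}

\begin{lem}\label{proj}
Let $(W,D_W)$ be log smooth of dimension $e\ge1$, and suppose that $D_W$ contains no curve. Let $G$ be a flat extension of $T_W(-\log D_W)$, filtered by subbundles with numerically projectively flat quotients $G_i$ such that all $\beta(G_i)$ are ample. Then $W\cong\mP^e$ and all $\beta(G_i)$ are equal. Moreover, either $e=\rk G=1$, or $D_W=0$ and $G\cong\mO(1)^{\oplus(e+1)}$.
\end{lem}

\begin{proof}
The bundle $T_W(-\log D_W)$ is ample, and $D_W=0$ if $e\ge2$. Hence $W\cong\mP^e$ by \cite{Mor79}. Each $G_i$ is a sum of ample line bundles, so
$$e\le\rk G\le\deg G=e+1-\deg D_W.$$
If $\rk G=e+1$, then $D_W=0$, all these line bundles are $\mO(1)$, and the extensions split. If $\rk G=e\ge2$, then $T_{\mP^e}$ is an iterated extension of line bundles, which contradicts $H^1(\Omega^1_{\mP^e})\ne0$.
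\end{proof}

\begin{lem}\label{fiber}
Assume $(*)$. Then $l\le2$, and $E/E_1$ is numerically flat or zero. There is a subvariety $W\cong\mP^e$ of $X$, with $e\ge1$ and $P|_W$ ample, such that $E_1|_W\to T_X|_W$ has image in $T_W$ and its kernel is a trivial bundle. If $r_1\ge2$, then $e=r_1-1$, and $E_1|_W\cong\mO(1)^{\oplus r_1}$ surjects onto $T_W$.
\end{lem}

\begin{proof}
Let $\phi$ be the contraction of a $(K_X+D)$-negative extremal ray. Let $S$ be minimal among the strata containing a curve contracted by $\phi$. Since $-(K_S+D_S)=P|_S$ is $\phi$-ample, the relative cone theorem gives a contracted rational curve in $S$. By minimality it does not lie in $D_S$. Since $T_S(-\log D_S)$ is nef, this curve is free in $S$. Thus the general fiber of $\phi|_S$ has positive dimension.

Let $W$ be a connected component of this fiber, and put $D_W=D_S|_W$. Then $D_W$ contains no curve, and $-(K_W+D_W)=P|_W$ is ample. So $W$ is Fano and $H^0(\Omega^1_W(\log D_W))=0$. The bundle
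$$E_W=\ker\bigl(E|_W\to N_{W/S}\bigr)$$
is an extension of $T_W(-\log D_W)$ by a trivial bundle $N'$.

Let $G\subset E$ be the step of the filtration formed by the quotients with $\lambda_i>0$. Then $G|_W$ is ample, while $(E/G)|_W$ and $N_{W/S}$ are trivial. Hence $G|_W\subset E_W$, with trivial quotient. The map $G|_W\to T_W(-\log D_W)$ has the same kernel and cokernel as $N'\to E_W/G|_W$, so both are trivial bundles. The cokernel is zero because $W$ has no logarithmic $1$-forms. Lemma \ref{proj} now applies to $G|_W$. It shows that $G=E_1$ and gives the remaining assertions.
\end{proof}

Suppose that $X$ is rationally connected, so that $\Pic X$ is free, say of rank $\rho$. A basis determines a $(\C^*)^\rho$-bundle $\pi:\widehat X\to X$ with $\pi_*\mO_{\widehat X}=\bigoplus_{L\in\Pic X}L$. Its invariant vector fields form a vector bundle $\cR$ on $X$, with $\pi^*\cR=T_{\widehat X}$ and
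$$0\to\operatorname{Hom}(\Pic X,\mO_X)\to\cR\to T_X\to0.$$
A section $s$ of $L$ is a homogeneous function on $\widehat X$, and $ds\in H^0(\cR^*\otimes L)$. If $s\ne0$ and $L$ is nontrivial, then $ds\neq0$.

Let $\cR_D\subset\cR$ be the preimage of $T$; it is a flat extension. Let $y_1,\dots,y_p$ be equations of the components $D_1,\dots,D_p$ of $D$. We have $H^0(\cR^*)=0$, because $H^0(\Omega^1_X)=0$ and $\Pic X\otimes\C\to H^1(\Omega^1_X)$ is injective. The residue sequence
\begin{equation}\label{residue}
0\to\cR^*\to\cR_D^*\to\bigoplus\mO_{D_i}\to0
\end{equation}
therefore shows that the $dy_i/y_i$ form a basis of $H^0(\cR_D^*)$.

\begin{prop}\label{toric}
Assume $(*)$, and let $X$ be rationally connected. Then $(X,D)$ is toric of some defect $k\ge1$, and $H^1(X,T)=0$.
\end{prop}

\begin{proof}
For $n=1$, the pair is $\mP^1$ with at most one point. Let $n\ge2$. By Lemma \ref{fiber}, $E_1\cong B^{\oplus k}$ for a nef line bundle $B$ with $kB\equiv P$, and $E/E_1$ is trivial.

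\begin{claim}
We may assume that $E_1\to T$ lifts to a morphism $\iota:E_1\to\cR_D$ whose cokernel $Q$ is a trivial bundle.
\end{claim}

If $q(B)=0$, then $c_2(T)H^{n-2}=\binom k2q(B)=0$. So $\cR_D$ satisfies $(*)$ by Proposition \ref{nefineq}. We replace $E$ by $\cR_D$, and change $B$ and $k$ accordingly.

If $q(B)>0$, then $H^1(X,B^{-1})=0$ by \cite[Example 4.3.7]{Laz04}. So $E_1$ lifts to a subbundle of $\widetilde E=E\times_T\cR_D$. The quotient $\widetilde E/E_1$ is an extension of trivial bundles, hence trivial. Since $\cR_D=\widetilde E/N$, the sheaf $Q$ is the cokernel of $N\to\widetilde E/E_1$, and so it is trivial. This proves Claim 1.

As $H^0(B^{-1})=0$, the subbundle $Q^*\subset\cR_D^*$ contains all global sections. Hence $Q^*=\bigoplus\mO_X\,dy_i/y_i$. Intersecting with $\cR^*$ and using \eqref{residue}, we obtain an exact sequence
\begin{equation}\label{euler}
0\to\bigoplus_{i=1}^p\mO_X(-D_i)\xrightarrow{(dy_i)}\cR^*\xrightarrow{\ \iota^*\ }(B^{-1})^{\oplus k}.
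\end{equation}

\begin{claim}
$B$ is semiample and $H^1(X,B)=0$.
\end{claim}

Let $L$ be a nontrivial line bundle with a section $s\ne0$. Since $ds\ne0$, sequence \eqref{euler} shows that $L-B$ or some $L-D_i$ has a nonzero section. The divisors $B$ and $D_i$ have positive $H$-degree. By induction on the degree, $L$ is a nonnegative integral combination of $B$ and the $D_i$. Applying this to $mH-D$ for $m\gg0$, we get $mH\sim aB+\sum a_iD_i$ with all $a_i\ge1$. For small $\varepsilon>0$, the divisor
$$-\Bigl(K_X+\sum(1-\varepsilon a_i)D_i\Bigr)\equiv(k-\varepsilon a)B+\varepsilon mH$$
is ample. So $X$ carries a klt log Fano structure, and Claim 2 follows from the basepoint-free and vanishing theorems.

For $v\in V=\operatorname{Hom}(B,E_1)\cong\C^k$, the morphism $\iota v:B\to\cR$ is a homogeneous vector field $\partial_v$ on $\widehat X$. It maps $H^0(mB)$ to $H^0((m-1)B)$.

\begin{claim}
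For each $v\ne0$ there is $x\in H^0(X,B)$ such that the constant $\partial_vx$ is nonzero.
\end{claim}

Take $W\cong\mP^e$ from Lemma \ref{fiber}. The kernel of $E_1|_W\to T_W$ is trivial and $B|_W$ is ample, so $v$ induces a nonzero map $B|_W\to T_W$. Thus $\partial_v$ is tangent to $\pi^{-1}(W)$, and it defines a nonzero map from $B|_W$ to the Atiyah algebra of $B|_W$. By the Euler sequence, this algebra is $\mO(1)^{\oplus(e+1)}$. Hence $B|_W=\mO(1)$, and $\partial_v$ acts on $\bigoplus_m H^0(W,mB)=\C[u_0,\dots,u_e]$ as $\partial/\partial u_0$, for suitable coordinates.

By Claim 2, there are $m\ge1$ and $s\in H^0(X,mB)$ not vanishing at $[1:0:\dots:0]\in W$. Then $(\partial_v^ms)|_W\ne0$, and $x=\partial_v^{m-1}s$ proves Claim 3.

Fix a basis $v_1,\dots,v_k$ of $V$. By Claim 3 there are $x_1,\dots,x_k\in H^0(B)$ with $\partial_{v_i}x_j=\delta_{ij}$. The $dx_j$ give a right inverse of $\iota^*$. Hence the $dx_j$ and $dy_i$ form a frame of $\Omega^1_{\widehat X}$, and $\cR_D\cong B^{\oplus k}\oplus\mO_X^{\oplus p}$.

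Put $\Theta_j=\{x_j=0\}$ and $D^+=D+\sum\Theta_j$. Then $D^+$ has simple normal crossings, and the $dx_j/x_j$ and $dy_i/y_i$ trivialize $\cR_{D^+}^*$. So $T_X(-\log D^+)$ is trivial, and $X$ is toric with boundary $D^+$ by Theorem \ref{known} (5). This boundary has $n+\rho=\rk\cR=k+p$ components, so each $\Theta_j$ is prime. Finally, $H^1(\cR_D)=0$ and $H^2(\mO_X)=0$ give $H^1(T)=0$.
\end{proof}

\begin{prop}\label{bundle}
Assume $(*)$. Then $(X,D)$ is a toric bundle of some defect $k\ge1$. If $l=1$, it is a model pair, and it is $(\mP^n,0)$ when $N\ne0$.
\end{prop}

\begin{proof}
Take $f:X\to Y$ from Theorem \ref{known} (4). The variety $W$ of Lemma \ref{fiber} lies in a fiber. The degree of $P$ on the fibers is constant, so $P|_F\not\equiv0$ for every fiber $F$. Hence $E_1|_F$ is a sum of copies of a nontrivial nef line bundle, and it has no nonzero map to $\mO_F$. It is therefore contained in $E_F=\ker(E|_F\to f^*T_Y|_F)$, with trivial quotient.

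Thus $E_F$ satisfies $(*)$ on $(F,D|_F)$. By Proposition \ref{toric}, the fibers are toric of positive defect and $R^1f_*T_{X/Y}(-\log D)=0$. So local vector fields on $Y$ lift to logarithmic vector fields, and their flows trivialize $(X,D)\to Y$ locally.

Let $l=1$. Then $E_F=E|_F$, so $Y$ is a point. If $N\ne0$, then $r_1\ge n+1$, so $W=X$ and $D=0$. In general $H^0(\Omega^1_X(\log D))\subset H^0(E^*)=0$, so the components of $D$ are linearly independent in $\Pic X$. Hence $p\le\rho$ and $k=n+\rho-p\ge n$.

We may assume $n\ge2$. The $k-1$ characters with divisors $\Theta_j-\Theta_k$ are linearly independent, and they vanish on the rays of the components of $D$. If $k=n+1$, then $D=0$ and $\rho=1$. If $k=n$, these rays lie on a line, so $\rho=p\le2$. For $\rho=1$ we obtain the first two model pairs.

For $\rho=2$, the rays of $D$ are generated by $\pm w$. The generators $u_j$ of the rays of the $\Theta_j$ satisfy $\sum u_j=mw$, since the above characters vanish on $\sum u_j$. Neither $\{w,-w\}$ nor $\{u_1,\dots,u_n\}$ spans a cone of the fan. So the fan is that of $\mP(\mO\oplus\mO(m))\to\mP^{n-1}$. Here $m\ne0$ because the components of $D$ are independent, and we choose the sign of $w$ so that $m>0$.
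\end{proof}

\subsection{The last quotient of the filtration}

\begin{lem}\label{higgs}
Let $n\ge2$, and let $G\subset\Omega^1_X(\log D)$ be a subsheaf which is a numerically projectively flat bundle. Suppose that $\beta(G)\equiv M+Z$, where $M\not\equiv0$ is a nef $\Q$-divisor and $Z$ is an effective $\Q$-divisor. Then $q(M)=0$ and $\rk G=1$.
\end{lem}

\begin{proof}
Put $m=\rk G$. The condition $q(M)=0$ says that $M$ has numerical dimension one, so we may pull back by a generically finite morphism of log smooth pairs. We may therefore assume that $Z$ is integral, and then, replacing $G$ by $G(-Z)$, that $Z=0$. After a further cover, $\det G=L^{m+1}$ for a line bundle $L$.

Consider $\mathcal V=(G\oplus\mO_X)\otimes L^{-1}$. Define a Higgs field $\theta$ which is zero on $L^{-1}$ and is the inclusion $G\otimes L^{-1}\to L^{-1}\otimes\Omega^1_X(\log D)$ on the first summand. A nonzero saturated $\theta$-invariant subsheaf contains $L^{-1}$, so it has the form $(G'\oplus\mO_X)\otimes L^{-1}$. Since $G$ is semistable of positive slope, $(\mathcal V,\theta)$ is $\mu_H$-stable. By Theorem \ref{known} (7) and \eqref{add},
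$$0\le\delta(\mathcal V)=-\frac{m}{2(m+1)}\,q(M).$$
Hence $q(M)=0$, and $\mathcal V$ has an adapted pluriharmonic metric $h$.

For $|t|=1$, the automorphism $\operatorname{diag}(1,t)$ transforms $\theta$ into $t\theta$, and $h$ is also pluriharmonic for $t\theta$. By uniqueness this automorphism preserves $h$, so the two summands are orthogonal. In local unitary frames, $\theta$ is given by $(1,0)$-forms $\theta_1,\dots,\theta_m$, which are independent at a general point. The equation $R(h)+[\theta,\theta^\dagger]=0$ shows that the induced metric on $L$ has curvature $\sqrt{-1}\sum\theta_j\wedge\overline{\theta_j}$ on $X\setminus D$.

Its local weights are thus plurisubharmonic, and they are at most $-\varepsilon\log|z|+O(1)$ for every $\varepsilon>0$. By the maximum principle they are locally bounded above, so they extend plurisubharmonically across $D$. If $m\ge2$, the curvature is strictly positive at a general point of a general complete intersection surface $S$. Then $L|_S$ is big by \cite[Theorem 1.2]{Bou02}. This is impossible, since $L$ is nef and $q(L)=0$.
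\end{proof}

\begin{prop}\label{mmp}
Let $A$ be nef with $q(A)>0$, and let $E$ be a flat extension with an $A$-filtration of length $l\ge2$. Then there is a possibly empty collection of connected components $W_j\cong\mP^{n-1}$ of $D$, with normal bundles $\mO(-m_j)$ and $m_j\ge1$, such that:
\begin{enumerate}
\item $E|_{W_j}\cong\mO(1)^{\oplus n}$, and every $\beta_i|_{W_j}$ is the hyperplane class;
\item $M=-\beta_l-Z$ is nef, where $Z=\sum W_j/m_j$.
\end{enumerate}
In particular, $A$ and $M$ are numerically trivial on each $W_j$, and $N=0$ if $Z\ne0$.
\end{prop}

\begin{proof}
Suppose that some components $W_j$ satisfying (1) have been contracted to points by a morphism $\sigma:X\to X'$ onto a projective variety. We start with $X'=X$, and denote push-forwards by a prime. Then $A=\sigma^*A'$ and $\sigma^*\beta_i'=\beta_i+Z$.

By Grauert's criterion \cite{Gra62}, a neighborhood of $W_j$ is isomorphic to a neighborhood of the zero section of $\mO(-m_j)$. So $X'$ is locally the quotient of $\C^n$ by the scalar action of $\mathbb Z/m_j$, and $(X',D')$ is $\Q$-factorial and dlt. Let $b$ be the blow-up of $0\in\C^n$, and let $\gamma$ be the quotient map from this blow-up to $X$, defined near $\Exc(b)$. Then
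\begin{equation}\label{chart}
\gamma^*Z=\Exc(b),\qquad \gamma^*\Omega^1_X(\log D)=b^*\Omega^1_{\C^n}\otimes\mO(\Exc(b)).
\end{equation}

Assume that $-\beta_l'$ is not nef. We shall contract one more component, which proves the proposition by induction. We have $-(K_{X'}+D')\equiv r\beta_l'+cA'$ with $c>0$. By the cone theorem, there is a $(K_{X'}+D')$-negative extremal ray on which $\beta_l'$ is positive. Let $\phi$ be its contraction; all $\beta_i'$ are $\phi$-ample. Let $S$ be minimal among the strata of $(X',D')$ containing a contracted curve $C$. Then $C\not\subset D_S$.

\begin{claim}
$\phi(S)$ is a point.
\end{claim}

Otherwise, pulling back from $\phi(S)$ gives a nonzero regular function $g$ on a neighborhood of $C$ in $S$ which vanishes on $C$. Let $e\ge1$ be its multiplicity at a general point of $C$, and let $\overline C\to X$ be the normalization of the strict transform of $C$. The multiplicity of $g$ is at least $e$ at every point of $C$, also in the charts $\C^n$. So the Taylor term of $g$ of degree $e$ is a nonzero section of $\Sym^e\Omega^1_S$ along $C$, holomorphic in these charts.

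Since $C\not\subset D_S$, it gives a nonzero section of $\Sym^eE^*|_{\overline C}$. By \eqref{chart}, the divisor of this section is at least $eZ|_{\overline C}$. As $E\langle-\beta_l\rangle$ is nef, we obtain $eZ\cdot\overline C\le-e\beta_l\cdot\overline C$. This says that $\beta_l'\cdot C\le0$, a contradiction, and Claim 4 follows.

Hence $D_S$ contains no curve, and all $\beta_i'|_S$ are ample.

Suppose first that $S=X'\ne X$. Then $D=\sum W_j$, $E=T$, and $X'$ is a klt Fano variety. So $X$ is rationally connected and $G_i=B_i^{\oplus r_i}$, with $B_i+D\equiv\sigma^*\beta_i'+(D-Z)$. The coefficients of $D-Z$ lie in $[0,1)$, so Kawamata--Viehweg vanishing gives $H^1(-B_i-D)=0$. Since $H^1(W_j,\mO(-1))=0$, we get $H^1(-B_i)=0$, and hence $H^1(\Omega^1_X(\log D))=0$. By the residue sequence, the exceptional divisors $W_j$ then span $H^1(\Omega^1_X)$, which is absurd.

So $S$ is a stratum of $(X,D)$ disjoint from the $W_j$, and Lemma \ref{proj} applies to $E|_S$. As $r\ge n\ge2$, it gives $S\cong\mP^{r-1}$, $D_S=0$ and $E|_S\cong\mO(1)^{\oplus r}$, with all $\beta_i|_S$ equal. Since $l\ge2$, we have $A|_S\equiv0$, so $S\ne X$. Therefore $r=n$, and $S$ is a connected component of $D$. From $\langle A,S\rangle=0$ we get $q(S)<0$, so the normal bundle of $S$ is negative. Thus $\phi$ contracts exactly $S$, and we add $S$ to the collection.
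\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{equality}, $E$ has an $A$-filtration.

Suppose that $l=1$. If $N\ne0$, then $N^*\langle\beta_1\rangle$ is a quotient of the nef twisted bundle $E^*\langle\beta_1\rangle$, so $P$ is nef. If $P$ is nef, then $T$ is numerically flat or $(*)$ holds, and we apply Theorem \ref{known} (5) or Proposition \ref{bundle}. If $P$ is not nef, then $N=0$, and Theorem \ref{druel} gives (2).

From now on let $l\ge2$, and take $M$ and $Z$ from Proposition \ref{mmp}. If $P$ is nef, then $\beta_lH^{n-1}\ge0$ by Theorem \ref{known} (3), so we are in the first of the following three cases.

\emph{Case 1: $M\equiv0$ and $Z=0$.} Then $\beta_l=0$, so $(*)$ holds. Lemma \ref{fiber} and Proposition \ref{bundle} give $l=2$ and (1).

\emph{Case 2: $M\equiv0$ and $Z\ne0$.} Then $E=T$ and $\beta_l\equiv-Z$. Take a projectively Hermitian flat subbundle $G'\subset G_l$ with $\beta(G')\equiv-Z$. The line bundle $\det G'$ has a singular metric whose curvature current is $-(\rk G')[Z]$. Rescale the metric of $G'$ so that it induces this metric. Then $G'$ is unitary flat on $X^\circ=X\setminus\bigcup W_j$, and its monodromy around $W_j$ is a scalar of order $m_j$.

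A finitely generated linear group is residually finite. So there is a finite Galois \'etale cover of $X^\circ$ in whose group the loop around $W_j$ has order $m_j$ for every $j$. Let $X_0\to X'$ be its extension over the contraction $X'$ of the $W_j$. Over $\sigma(W_j)$ it is locally the quotient map from $\C^n$, so $X_0$ is smooth. Let $D_0$ be the preimage of $D'$, and let $b:\widetilde X\to X_0$ be the blow-up of the points over the $\sigma(W_j)$. We obtain a finite morphism $\gamma:\widetilde X\to X$ satisfying \eqref{cover}. By \eqref{chart},
$$\gamma^*T\otimes\mO(\gamma^*Z)\cong b^*T_{X_0}(-\log D_0).$$

The subbundles $\gamma^*E_i\otimes\mO(\gamma^*Z)$ are trivial on the exceptional divisors. The corresponding maps to the Grassmann bundles of $T_{X_0}(-\log D_0)$ therefore factor through $b$, and the filtration descends to $X_0$. The classes $\beta$ of its quotients pull back to $\gamma^*(\beta_i-\beta_l)\in\Q_{\ge0}\gamma^*A$. So $(*)$ holds on $(X_0,D_0)$, and we obtain $l=2$ and (2).

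\emph{Case 3: $M\not\equiv0$.} Then $\mu_H(G_l)<0$, so $N\to G_l$ is zero and $G_l$ is a quotient of $T$. Lemma \ref{higgs}, applied to $G_l^*$, shows that $G_l$ is a line bundle and $q(M)=0$. We have $\langle Z,M\rangle=0$, and $\langle A,M\rangle>0$ by the Hodge index theorem. Hence $\mu_M(G_l)=0$, and $\mu_M(G_i)>0$ for $i<l$.

The bundle $\cF=\ker(T\to G_l)$ is a quotient of $E_{l-1}$. So $\cF$ and $\bigwedge^2\cF$, if nonzero, have positive minimal slope for the movable class $MH^{n-2}$. The map $\bigwedge^2\cF\to G_l$ given by the Lie bracket is therefore zero. By Theorem \ref{known} (6), $\cF$ defines a rational map $f:X\dashrightarrow C$ to a smooth curve, with irreducible general fiber $F$.

Choose a resolution $\tau:X_1\to X$ of $f$ such that $D_1=\tau^{-1}(D)$ has simple normal crossings. Let $F_1\subset X_1$ be a general fiber. The map $T_{X_1}(-\log D_1)\to\tau^*G_l$ kills the vertical fields. It induces a nonzero map from the trivial normal bundle of $F_1$ to $\tau^*G_l|_{F_1}$. So $\langle M+Z,F\rangle\le0$, which forces $\langle M,F\rangle=\langle Z,F\rangle=0$. Since $F$ moves, $q(F)\ge0$. By the Hodge index theorem, $F\in\Q_{>0}M$ and $q(F)=0$. Thus two general fibers are disjoint, and $f$ is a morphism. Also $F$ is disjoint from $Z$.

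Now $\beta_l|_F\equiv0$ and $A|_F\not\equiv0$. So $E_{l-1}|_F$ is a flat extension of $\cF|_F=T_F(-\log D|_F)$ which satisfies $(*)$ with all $\lambda_i$ positive. By Lemma \ref{fiber} we have $l-1=1$, and by Proposition \ref{bundle} the pair $(F,D|_F)$ is a model pair. This is (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ample}]
Sufficiency is checked in Subsections \ref{ex1} and \ref{ex2}. For necessity we use the preceding proof. Since $A$ is ample, $Z=0$.

In Case 1, $P$ is ample, so $X$ is rationally connected and $(X,D)$ is toric of positive defect. The bundle $E_1$ is a sum of ample line bundles and maps nontrivially to $T_X$. By Wahl's theorem \cite{Wah83}, a smooth projective variety whose tangent bundle contains an ample line bundle is a projective space. This gives (1).

In Case 3, $\beta_2$ is a negative multiple of the fiber class, and $\beta_1$ is $f$-ample. So $P|_F$ is ample, $F\cong\mP^{n-1}$, and $D|_F$ is zero or a hyperplane. By Tsen's theorem $f$ has a section, so $\pi_1(X)\cong\pi_1(C)$. By Theorem \ref{known} (2), $E_1\cong f^*U\otimes B$ for a bundle $U$ on $C$ and an $f$-ample line bundle $B$. Restricting to a section shows that $U$ is semistable. Put $s=\rk U\ge n-1$ and $B|_F=\mO(a)$. Then $as=n-\deg D|_F$. So either $a=1$, or $(n,s,a)=(2,1,2)$ and $D|_F=0$.

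If $a=1$, then $f$ is a projective bundle $\mP(V)$ by \cite[Lemma 2.12]{Fuj87}. The divisor $D$ consists of fibers $f^*\Delta$ and at most one bundle of hyperplanes $\mP(V')$. By \eqref{scroll} and the observation after it, $U$ is a twist of $V$ if $s=n$, and a twist of $V'$ if $s=n-1$. This gives (a) or (b).

If $a=2$, every fiber has at most two components, counted with multiplicity. So $f$ is a conic bundle. A component $\Gamma$ of a singular fiber satisfies $P\cdot\Gamma=B\cdot\Gamma=1=-K_X\cdot\Gamma$. Thus $D\cdot\Gamma=0$, and $D=f^*\Delta$ for some $\Delta$. At a node of a fiber outside $D$, the form $df$ has an isolated zero, so the saturation $G_2^*$ of $f^*\Omega^1_C$ would not be a subbundle. This gives (c).

In all three cases $G_2=f^*T_C(-\log\Delta)$. Hence $\deg(K_C+\Delta)>0$, and
\begin{equation}\label{difference}
s(\beta_1-\beta_2)=P+(s+1)f^*(K_C+\Delta)
\end{equation}
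is a positive multiple of $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nef}]
Proposition \ref{nefineq} gives \eqref{sharp}. Together with Proposition \ref{bundle} and Theorem \ref{known} (5), it gives (1)$\Rightarrow$(3). The implication (2)$\Rightarrow$(1) is clear.

Assume (3). Let $f:X\to Y$ be the bundle, and let $D_{F,1},\dots,D_{F,p}$ be the boundary components of a fiber $F$. The sheaf $\bigoplus f_*\mO_{D_i}$, where $D_i$ runs over the components of $D$, is a flat bundle with fiber $\C^p$ and permutation monodromy. It has a flat subbundle $\mathcal K$ with fiber
$$\Bigl\{(a_i)\in\C^p\ \Bigm|\ \sum a_i\,c_1(D_{F,i})\in\C\,c_1(P|_F)\Bigr\}.$$
The monodromy of $\mathcal K$ is finite, so $\mathcal K$ is numerically flat. If $k=0$, the residues identify $\Omega^1_{X/Y}(\log D)$ with $f^*\mathcal K$. Then $T$ is numerically flat, and all terms of \eqref{sharp} vanish.

Let $k\ge1$. Let $E$ be the canonical extension sheaf, which is the logarithmic Atiyah algebra of $P$, and put $E'=\ker(E\to f^*T_Y)$. On $F$, let $x_j\in H^0(B)$ be equations of the $\Theta_j$, so that $P|_F\sim kB$. The toric Euler sequence identifies $\cR_{D|_F}$ with $B^{\oplus k}\oplus\mO_F^{\oplus p}$, and sends $z\in\operatorname{Hom}(\Pic F,\C)$ to $(z(B)x_j,\,z(D_{F,i}))$. The bundle $E'|_F$ is the quotient by the $z$ with $z(B)=0$. So it is the sum of $B^{\oplus k}$ and a trivial bundle, and the residues identify $f_*(E'^*)$ with $\mathcal K$. Let $G$ be the kernel of the resulting surjection $E'\to f^*\mathcal K^*$. Then $G|_F\cong B^{\oplus k}$, and $E/G$ is numerically flat.

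We show that $G$ is numerically projectively flat. We may assume $k\ge2$. Apply Lemma \ref{fiber} to $E'|_F$, and let $\phi$, $S$ and $W\cong\mP^{k-1}$ be as in its proof. We claim that $W=S$. Otherwise the toric morphism $\phi|_S$ has an image of positive dimension, and some invariant prime divisor of $S$ does not dominate this image. That divisor contains a contracted curve. It is not one of the divisors $\Theta_j\cap S$, because these meet the general fiber. So it lies in $D_S$, which contradicts the minimality of $S$.

By local triviality, $W$ is a fiber of a stratum $\Sigma$ of $(X,D)$ which is a $\mP^{k-1}$-bundle over a finite \'etale cover $Y'$ of $Y$, with $D_\Sigma=0$. The bundle $G|_\Sigma$ surjects onto $T_{\Sigma/Y'}$, and $-K_{\Sigma/Y'}\equiv P|_\Sigma$ is nef.

Since $\mathcal End(G)$ is trivial on the fibers of $f$, it equals $f^*\mathcal A$ for a vector bundle $\mathcal A$ on $Y$. Let $C\to Y'$ be a morphism from a smooth projective curve, and write $\Sigma\times_{Y'}C=\mP(V)$. Its relative anticanonical divisor is nef, so $V$ is semistable \cite[Theorem 3.1]{Miy87}. By the observation after \eqref{scroll}, $G$ pulls back to $V\otimes\mO(1)$. Hence $\mathcal A|_C\cong\mathcal End(V)$ is semistable of degree zero. It follows that $\mathcal A$ is numerically flat, so $G$ is semistable on every curve.

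We conclude that
\begin{equation}\label{chern}
c(T)\equiv\Bigl(1+\frac Pk\Bigr)^k,\qquad \mu_P^{\max}(E)=\frac{P^2H^{n-2}}{k},
\end{equation}
and (2) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
If $c_2(T)H^{n-2}=0$, both inequalities in \eqref{sharp} are equalities, so $(X,D)$ is a toric bundle. For a toric bundle of defect $k\le1$ we have $c_2(T)\equiv0$. For $k\ge2$, formula \eqref{chern} gives $c_2(T)\equiv\frac{k-1}{2k}P^2$. If $k\ge3$, then $P$ is ample on $W\cong\mP^{k-1}$, so $P$ has numerical dimension at least two and $P^2H^{n-2}>0$.
\end{proof}

\section{Examples}\label{examples}

\subsection{Projective spaces}\label{ex1}
Let $D\subset\mP^n$ be a union of $j$ coordinate hyperplanes, with $0\le j\le n$. This pair is toric of defect $n+1-j$, and its canonical extension sheaf is $\mO(1)^{\oplus(n+1-j)}\oplus\mO^{\oplus j}$. For $j\ge1$ this bundle is unstable and has an $H$-filtration. For $j=0$ the same holds after adding a trivial summand. By Proposition \ref{equality}, all pairs in Theorem \ref{ample} (1) give equality in \eqref{BG}.

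\subsection{Scrolls and conic bundles}\label{ex2}
Take a pair as in Theorem \ref{ample} (2). Let $E=\cE_{\mO(1)}$ in case (a), and $E=T$ in cases (b) and (c). The map $E\to f^*T_C(-\log\Delta)$ is surjective. Its kernel is $f^*V\otimes\mO(1)$, $f^*V'\otimes\mO(1)$, or a line bundle, respectively. So the kernel is numerically projectively flat of rank $s$. By \eqref{difference}, it defines an $H$-filtration of length two, and \eqref{BG} is an equality. The class \eqref{difference} is ample once $\Delta$ has enough points, so each of the three cases occurs.

\subsection{Toric bundles of positive defect}\label{ex3}
Let $n>k\ge1$. Let $(Y,D_Y)$ be an Abelian variety with $D_Y=0$, or a smooth projective toric variety with its full boundary, of dimension $n-k$. For an ample line bundle $L$ on $Y$, put
$$f:X=\mP(\mO_Y\oplus L^{\oplus k})\to Y,\qquad D=\mP(L^{\oplus k})+f^*D_Y.$$
The line bundle $B=f^*L\otimes\mO(1)$ is nef and big, and there is an exact sequence
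$$0\to B^{\oplus k}\to T\to\mO_X^{\oplus(n-k)}\to0.$$
The pair is a toric bundle of defect $k$, and \eqref{BG} is an equality for $E=T$ and $A=P=kB$. Every flat extension has positive slope and a trivial quotient, so none is semistable, and Theorems \ref{iwai} and \ref{druel} do not apply. For $k=1$ we have $c_2(T)\equiv0$ although $P$ is big. This cannot happen when $D=0$, by \cite[Theorem 1.8]{Ou23}.

Now blow up points of $X\setminus D$, and add the exceptional divisors to the boundary. By \eqref{chart}, the new logarithmic tangent bundle is a twist of the pull-back of $T$ by a line bundle. So equality persists for the pull-back of $A$, while the new divisor $P$ is big but satisfies no condition $(*)$ for this filtration. These pairs realize case (2) of Theorem \ref{main} with $l=2$.

\subsection{On the correction term}
One cannot drop semistability from Theorem \ref{iwai} while keeping $0$ on the right-hand side of \eqref{BG}. The following example is from \cite[Subsection 4.4]{Iwa21}. Let $D\subset\mP^7$ be the union of a general quadric and two general hyperplanes, and let $H$ be the hyperplane class. Then $P=4H$ and $c_2(T)=7H^2=\frac7{16}P^2$. So the left-hand side of \eqref{BG} vanishes for $\cE_L$, but $(\mP^7,D)$ is not a toric bundle of any defect.

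\end{document}
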